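\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\core}{\mathrm{c}}
\newcommand{\cZ}{\mathcal{Z}}
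\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Factoriality and fullness of amalgamated free products]{A short proof of factoriality and fullness results for amalgamated free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Houdayer and Isono on the center, the $\rT$ invariant, the semifiniteness and the nonamenability of an amalgamated free product von Neumann algebra. The same argument shows, with no further hypothesis, that central nets lie asymptotically in the amalgam and that Connes' $\tau$ invariant can be computed with unitaries of the amalgam. This extends their fullness theorems to arbitrary amalgams, without deformation/rigidity theory.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

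Voiculescu's amalgamated free product \cite{Vo85} joins two von Neumann algebras along a common subalgebra. The following data are fixed for the whole paper. Two $\sigma$-finite von Neumann algebras $M_1, M_2$ share a unital von Neumann subalgebra $B$, and $\rE_i : M_i \to B$ are faithful normal conditional expectations, with kernels $M_i^\circ$. A {\em reduced word} is a nonempty product of letters taken alternately from $M_1^\circ$ and $M_2^\circ$. The {\em amalgamated free product} (AFP)
$$(M, \rE) = (M_1, \rE_1) \ast_B (M_2, \rE_2)$$
is generated by $M_1$ and $M_2$, and $\rE : M \to B$ is a faithful normal conditional expectation that vanishes on all reduced words. The letter $\varphi$ stands for an arbitrary faithful normal state on $M$ with $\varphi \circ \rE = \varphi$.

When $B = \C 1$, Ueda determined the center, the type and the central sequences of $M$ \cite{Ue10, Ue11}. General amalgams were studied by Ueda \cite{Ue98, Ue00, Ue12} and then by Houdayer--Isono \cite{HI17}. Our purpose is to give a much shorter route to the structure theorem of \cite{HI17}. This route also leads to a stronger form of the fullness theorems of that paper.

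\subsection*{Factoriality of AFP von Neumann algebras}

We write $\cZ(N)$ for the center of a von Neumann algebra $N$, $\core(N)$ for its continuous core, and $\rT(N)$ for the group of times at which its modular automorphisms are inner. An inclusion $B \subset N$ is {\em entirely nontrivial} \cite{Ue12} if $Bz \neq Nz$ for every nonzero projection $z \in \cZ(B) \cap \cZ(N)$. The symbol $\preceq$ denotes Popa's intertwining relation in the form given in \cite{HI15} (see Definition \ref{df-intertwining}). For a projection $z \in \cZ(M)$, the algebra $Mz$ is {\em amenable relative to $M_1$ inside $M$} if it is the range of a conditional expectation, normal or not, defined on $z \langle M, M_1 \rangle z$. The usual requirement that this expectation be faithful and normal on $zMz = Mz$ is automatic.

The following is \cite[Theorem A]{HI17}.

\begin{letterthm}[Houdayer--Isono]\label{thmA}
Suppose that $M_1 \npreceq_{M_1} B$ and that $B \subset M_2$ is entirely nontrivial.
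\begin{itemize}
\item [$(\rm i)$] $\cZ(M) = M' \cap B = \cZ(M_1) \cap \cZ(M_2) \cap \cZ(B)$.
\item [$(\rm ii)$] $\rT(M)$ consists of those $t \in \R$ for which $\sigma_t^\varphi = \Ad(u)$ with $u \in \cU(B)$.
\item [$(\rm iii)$] $M$ is semifinite exactly when $B$ carries a faithful normal semifinite trace $\Tr_B$ for which both $\Tr_B \circ \rE_1$ and $\Tr_B \circ \rE_2$ are traces.
\item [$(\rm iv)$] No nonzero direct summand $Mz$ is amenable relative to $M_1$ inside $M$. In particular, none is amenable.
\item [$(\rm v)$] If in addition $\core(M_1) \npreceq_{\core(M_1)} \core(B)$, then
$$\cZ(\core(M)) = \core(M)' \cap \core(B) = \cZ(\core(M_1)) \cap \cZ(\core(M_2)) \cap \cZ(\core(B)).$$
\end{itemize}
\end{letterthm}

The proof in \cite{HI17}, the only one we know in this generality, first extends a theorem of Ioana--Peterson--Popa on normalizers \cite[Theorem 1.1]{IPP05} to arbitrary AFP von Neumann algebras. That step combines the amenable absorption theorem of Boutonnet--Houdayer \cite{BH16}, Isono's characterization of relative amenability \cite{Is17} and several permanence properties of relative amenability. The conclusion is then reached through arguments of \cite{Ue12}.

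We use none of these theorems. Let $P_2$ be the projection of $\rL^2(M)$ onto the span of the reduced words that begin in $M_2^\circ$. When $M_1 \npreceq_{M_1} B$, every $M_1$-bimodular completely positive map $\langle M, M_1 \rangle \to M_1$ vanishes at $P_2$ (Lemma \ref{lem-vanishing}). Our observation is that {\em a central element $x$ itself provides such a map}, namely the compression of $T \mapsto x^* T x$ to $\rL^2(M_1)$. So no word in $x$ begins in $M_2^\circ$, and comparing $yx$ with $xy$ for $y \in M_2^\circ$ gives $x \in B$. This argument survives a twist by the modular group, which gives $(\rm ii)$ and $(\rm iii)$. Assertion $(\rm iv)$ follows from the same lemma and one operator inequality.

Lemma \ref{lem-vanishing} is a variant of \cite[Lemma 3]{BH16}, which is the closest earlier work. It builds in turn on the central state methods of Ozawa--Popa \cite{OP08} and Boutonnet--Carderi \cite{BC14}. The comparison of $yx$ with $xy$ comes from the asymptotic orthogonality arguments of Popa \cite{Po83} and Ueda \cite{Ue10, Ue12}. We prove the lemma, and in the appendix we also prove the intertwining criterion from \cite{BH16} on which it rests. Thus our proof of Theorem \ref{thmA} assumes only classical von Neumann algebra theory and the basic properties of the AFP construction.

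\subsection*{Fullness of AFP von Neumann algebras}

For a cofinal ultrafilter $\omega$ on a directed set, $M^\omega$ denotes the Ocneanu ultrapower and $M_\omega \subset M' \cap M^\omega$ the asymptotic centralizer. Recall that $M$ is a {\em full} factor when $M_\omega = \C 1$ for all such $\omega$. For a full factor with separable predual, a sequence $(t_n)_n$ tends to $0$ for Connes' topology $\tau(M)$ when $\Ad(u_n) \circ \sigma_{t_n}^\varphi \to \id_M$ in $\Aut(M)$ for some unitaries $u_n \in M$ \cite{Co74}.

Since the maps in Lemma \ref{lem-vanishing} need not be normal, the argument sketched above applies equally well to central nets.

\begin{letterthm}\label{thmB}
Suppose that $M_1 \npreceq_{M_1} B$ and that $B \subset M_2$ is entirely nontrivial. Let $\omega$ be a cofinal ultrafilter on a directed set.
\begin{itemize}
\item [$(\rm i)$] $M' \cap M^\omega = M' \cap B^\omega$. In particular, $M_\omega \subset M' \cap B^\omega$.
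\item [$(\rm ii)$] If $t_n \in \R$ and $u_n \in \cU(M)$ satisfy $\Ad(u_n) \circ \sigma_{t_n}^\varphi \to \id_M$, then there are $v_n \in \cU(B)$ with $\Ad(v_n) \circ \sigma_{t_n}^\varphi \to \id_M$. Hence, if $M$ is full with separable predual, the existence of such $v_n$ characterizes convergence to $0$ for $\tau(M)$.
\item [$(\rm iii)$] If in addition $\core(M_1) \npreceq_{\core(M_1)} \core(B)$, then $\core(M)' \cap \core(M)^\omega = \core(M)' \cap \core(B)^\omega$.
\end{itemize}
\end{letterthm}

We have not found this statement in the literature. The method of \cite{Ue12}, like the recent \cite[Proposition 2.1]{GGKLN26}, needs suitable families of unitaries in the centralizer of a state. In \cite{HI17}, central nets are located when $B$ is of type ${\rm I}$ and for certain crossed products. The proof there goes through continuous cores, a spectral gap theorem modeled on \cite[Theorem 6.3]{Io12}, and a study of intertwining inside ultrapowers. For discrete groups, the corresponding statement about conjugation invariant means can be found in \cite{DTW21}.

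A nonsingular action of a countable group $\Gamma$ is {\em recurrent} if almost every point of any measurable set is sent back into that set by infinitely many elements of $\Gamma$. An action $\Gamma \curvearrowright B$ is {\em properly outer} exactly when $B' \cap (B \rtimes \Gamma) = \cZ(B)$.

\begin{lettercor}\label{corC}
\leavevmode
\begin{itemize}
\item [$(\rm i)$] In the setting of Theorem \ref{thmB}, if $B$ is a full factor, then so is $M$.
\item [$(\rm ii)$] In the setting of Theorem \ref{thmB}, if $B$ is of type ${\rm I}$, then
$$M_\omega = M' \cap \cZ(B)^\omega \quad \text{and} \quad \core(M)_\omega = \core(M)' \cap \cZ(\core(B))^\omega.$$
\item [$(\rm iii)$] Let $B$ have separable predual and let $M = B \rtimes (\Gamma_1 \ast \Gamma_2)$, where $\Gamma_1, \Gamma_2$ are countable and $\Gamma_2$ is nontrivial. If $\Gamma_1$ acts properly outerly on $B$ and recurrently on $\cZ(B)$, then the conclusions of Theorem \ref{thmB} $(\rm i)$ and $(\rm ii)$ hold. If it also acts properly outerly on $\core(B)$ and recurrently on $\cZ(\core(B))$, then so does the conclusion of Theorem \ref{thmB} $(\rm iii)$.
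\end{itemize}
\end{lettercor}

Theorem \ref{thmB} and Corollary \ref{corC} contain \cite[Theorems C and E]{HI17}. The spectral gap theorem \cite[Theorem B]{HI17}, which concerns arbitrary subalgebras of $M$ with expectation, is neither used nor reproved here.

\tableofcontents

\section{Preliminaries}

\subsection*{The basic construction}

Let $B \subset N$ be $\sigma$-finite von Neumann algebras with a faithful normal conditional expectation $\rE : N \to B$, and put $N^\circ = \ker \rE$. On the standard space $\rL^2(N)$ we have the modular conjugation $J$, the Jones projection $e_B$ and the basic construction $\langle N, B \rangle = (JBJ)'$. The map $b \mapsto b e_B$ is an isomorphism of $B$ onto $e_B \langle N, B \rangle e_B$. The projection $e_B$ has central support $1$, and $e_B N$ is $\sigma$-weakly dense in $e_B \langle N, B \rangle$.

If $\mathcal K$ is a normal left $B$-module, then $\rL^2(N) \otimes_B \mathcal K$ is the separated completion of $N \odot \mathcal K$ for $\langle a \otimes \eta, a' \otimes \eta' \rangle = \langle \rE(a'^* a) \eta, \eta' \rangle$. It carries the normal representation $T \mapsto T \otimes 1$ of $\langle N, B \rangle$, in which $e_B$ is the projection onto $1 \otimes \mathcal K$.

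\subsection*{Entirely nontrivial inclusions}

\begin{lem}\label{lem-support}
If $B \subset N$ is entirely nontrivial, the right supports of the elements of $N^\circ$ have supremum $1$. Thus $0$ is the only projection $z$ with $N^\circ z = 0$, in any von Neumann algebra containing $N$ unitally.
\end{lem}

\begin{proof}
Let $s$ be the largest projection of $N$ with $N^\circ s = 0$. The self-adjoint element $y = s - \rE(s)$ of $N^\circ$ satisfies $\rE(y^2) = \rE(ys) - \rE(y)\rE(s) = 0$, so $s \in B$. As $N^\circ u = N^\circ$ for $u \in \cU(B)$, we have $s \in \cZ(B)$. Now $N^\circ s = s N^\circ = 0$ and $N = B + N^\circ$. So $s \in \cZ(N)$ and $Ns = Bs$, which forces $s = 0$.
\end{proof}

\subsection*{Modular theory of AFP von Neumann algebras}

We refer to \cite[Theorems 2.6 and 5.1]{Ue98} and \cite[Section 2]{Ue12} for the following facts. The reduced words and $B$ span a $\sigma$-strongly dense $\ast$-subalgebra of $M$. For a faithful normal semifinite weight $\chi$ on $B$, the modular group of $\chi \circ \rE$ restricts on $M_i$ to that of $\chi \circ \rE_i$. In particular, there is a $\varphi$-preserving faithful normal conditional expectation $\rE_{M_i} : M \to M_i$. The continuous cores are $\sigma$-finite, and
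\begin{equation}\label{eq-core}
\core(M) = \core(M_1) \ast_{\core(B)} \core(M_2)
\end{equation}
with respect to the canonical extensions of $\rE_1$ and $\rE_2$.

\subsection*{Ultrapowers}

We write $\|x\|_\varphi = \varphi(x^*x)^{1/2}$. The formula $\varphi^\omega((x_j)^\omega) = \lim_{j \to \omega} \varphi(x_j)$ defines a faithful normal state on $M^\omega$, and $(x_j)^\omega \mapsto (\rE(x_j))^\omega$ is a conditional expectation onto $B^\omega$. The algebra $M_\omega$ is the centralizer of $\varphi^\omega$ in $M' \cap M^\omega$ (see \cite{Co74, AH12}).

\section{Intertwining theory and bimodular maps}

In this section, $B \subset N$ is an inclusion of $\sigma$-finite von Neumann algebras with a fixed faithful normal conditional expectation. An inclusion is {\em with expectation} if it admits a faithful normal conditional expectation.

\begin{df}[{\cite[Definition 4.1]{HI15}}]\label{df-intertwining}
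For a projection $z \in \cZ(N)$, the relation $Nz \preceq_N B$ means that one can find projections $e \in Nz$ and $f \in B$, a unital normal $\ast$-homomorphism $\theta : eNe \to fBf$ whose range is with expectation in $fBf$, and a partial isometry $0 \neq v \in eNf$ with $av = v\theta(a)$ for $a \in eNe$.
\end{df}

The next result is a special case of \cite[Theorem 2, $(\rm iv) \Rightarrow (\rm i)$]{BH16}. It involves no free product. A direct proof is given in the appendix.

\begin{prop}\label{prop-criterion}
Let $z \in \cZ(N)$ be a projection. If some $N$-bimodular completely positive map $\Psi : \langle N, B \rangle \to Nz$ satisfies $\Psi(e_B) \neq 0$, then $Nz \preceq_N B$.
\end{prop}

We say that $N$ is {\em diffuse over} $B$ if $\Psi(e_B) = 0$ for every $N$-bimodular completely positive map $\Psi : \langle N, B \rangle \to N$. By the proposition, this holds whenever $N \npreceq_N B$.

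\subsection*{Crossed products and continuous cores}

The next two lemmas are needed only for Corollary \ref{corC}. They are the counterparts of results in \cite[Section 4]{HI17}.

\begin{lem}\label{lem-crossed}
Let $B$ have separable predual and let a countable group $\Gamma$ act properly outerly on $B$ and recurrently on $\cZ(B)$. Then $N = B \rtimes \Gamma$ is diffuse over $B$.
\end{lem}

\begin{proof}
Given $\Psi$, the positive element $h = \Psi(e_B)$ lies in $B' \cap N = \cZ(B)$. For the canonical unitaries $u_g$, the projections $u_g e_B u_g^*$ are pairwise orthogonal. Hence $\sum_{g} u_g h u_g^* \leq \Psi(1)$. By recurrence, this sum is infinite almost everywhere on $\{h \geq \varepsilon\}$, for each $\varepsilon > 0$. So $h = 0$.
\end{proof}

\begin{lem}\label{lem-typeI}
If $B$ is of type ${\rm I}$ and $N$ is diffuse over $B$, then $\core(N)$ is diffuse over $\core(B)$.
\end{lem}

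\begin{proof}
Let $\Psi : \langle \core(N), \core(B) \rangle \to \core(N)$ be $\core(N)$-bimodular and completely positive. Let $z \in \cZ(N) \subset \cZ(\core(N))$ be the unit of the semifinite part of $N$. Since $\core(N)z \cong Nz \ovt \rL(\R)$, there is a faithful conditional expectation $\rF : \core(N) z \to Nz$. The expectation onto $\core(B)$ extends the one onto $B$, and $N \core(B)$ spans a dense subspace of $\core(N)$. So $\rL^2(\core(N)) = \rL^2(N) \otimes_B \rL^2(\core(B))$ and $e_{\core(B)} = e_B \otimes 1$. Applying the hypothesis to $T \mapsto \rF(\Psi(T \otimes 1)z)$ gives $\Psi(e_{\core(B)}) z = 0$.

The algebra $\core(N)z^\perp$ is of type ${\rm II}$ or zero \cite[Theorem XII.1.1]{Ta03}, while $\core(B)$ is of type ${\rm I}$. A subalgebra with expectation of a type ${\rm I}$ algebra is of type ${\rm I}$ \cite{To59}. So $\core(N) z^\perp \npreceq_{\core(N)} \core(B)$, and Proposition \ref{prop-criterion} gives $\Psi(e_{\core(B)}) z^\perp = 0$.
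\end{proof}

\section{Proofs of the main results}

Throughout this section we assume only that
\begin{equation}\tag{H}\label{H}
M_1 \text{ is diffuse over } B \quad \text{and} \quad B \subset M_2 \text{ is entirely nontrivial}.
\end{equation}
By Proposition \ref{prop-criterion}, the hypotheses of Theorems \ref{thmA} and \ref{thmB} imply \eqref{H}.

\subsection*{A vanishing lemma}

Let $\xi \in \rL^2(M)$ be the cyclic vector of $\varphi$ and $\Delta$ its modular operator, and write $\sigma_t = \sigma_t^\varphi$. Let $\mathcal K_i$ be the closed span of the vectors $w\xi$, where $w$ is a reduced word whose first letter is in $M_i^\circ$. Let $P_i$ be the projection onto $\mathcal K_i$. It commutes with $B$, and by freeness
\begin{equation}\label{eq-words}
1 = e_B + P_1 + P_2, \qquad y(1 - P_i) = P_i \, y (1 - P_i) \quad \text{for } y \in M_i^\circ.
\end{equation}
The space $\mathcal K_2$ is the closed span of the subspaces $w \rL^2(M_1)$, where the reduced word $w$ begins and ends in $M_2^\circ$. It is therefore invariant under $JM_1J$. The same holds with the indices exchanged. Together with \eqref{eq-words}, this gives
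\begin{equation}\label{eq-compression}
P_k \in \langle M, M_i \rangle \quad \text{and} \quad P_k a P_k = \rE(a) P_k \qquad \text{for } a \in M_i, \; k \neq i.
\end{equation}

\begin{lem}[{cf.\ \cite[Lemma 3]{BH16}}]\label{lem-vanishing}
Every $M_1$-bimodular completely positive map $\Phi : \langle M, M_1 \rangle \to M_1$ satisfies $\Phi(P_2) = 0$.
\end{lem}

\begin{proof}
By \eqref{eq-compression}, the map $a \otimes \eta \mapsto a\eta$ is an isometry of $\rL^2(M_1) \otimes_B \mathcal K_2$ onto the closed span of $M_1 \mathcal K_2$, which is $\rL^2(M) \ominus \rL^2(M_1)$. It respects the left and right actions of $M_1$. Extending $T \otimes 1$ by zero on $\rL^2(M_1)$, we obtain an $M_1$-bimodular $\ast$-homomorphism $\pi : \langle M_1, B \rangle \to \langle M, M_1 \rangle$ with $\pi(e_B) = P_2$. Now apply \eqref{H} to $\Phi \circ \pi$.
\end{proof}

\subsection*{Central nets twisted by the modular group}

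\begin{thm}\label{thm-key}
Let $\omega$ be an ultrafilter on a set $I$. For $j \in I$, let $x_j \in M$ be a contraction and let $t_j \in \R$. If
$$\lim_{j \to \omega} \|a x_j - x_j \sigma_{t_j}(a)\|_\varphi = 0 \quad \text{for all } a \in M,$$
then $\lim_{j \to \omega} \|x_j - \rE(x_j)\|_\varphi = 0$.
\end{thm}

\begin{proof}
All limits are taken along $\omega$. For two families of vectors, $\approx$ means that their difference tends to $0$ in norm. Put $V_j = x_j \Delta^{\ri t_j}$. The hypothesis reads $V_j a \xi \approx a x_j \xi$. Hence $a V_j b \xi \approx ab x_j \xi \approx V_j ab \xi$ for $a, b \in M$. By density, $aV_j - V_j a \to 0$ strongly for every $a \in M$.

{\bf Step 1: $P_2 x_j \xi \to 0$.} Since $\Delta^{\ri t}$ normalizes $JM_1J$, we have $V_j^* T V_j \in \langle M, M_1 \rangle$ whenever $T \in \langle M, M_1 \rangle$. So the weak limit
$$\Phi(T) e_{M_1} = \lim_j e_{M_1} V_j^* T V_j e_{M_1}$$
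defines a completely positive map $\Phi : \langle M, M_1 \rangle \to M_1$. It is $M_1$-bimodular, because for $a, b \in M_1$ and $\zeta, \zeta' \in \rL^2(M_1)$,
$$\lim_j \langle aTb V_j \zeta, V_j \zeta' \rangle = \lim_j \langle T V_j b\zeta, V_j a^* \zeta' \rangle.$$
By Lemma \ref{lem-vanishing}, $\lim_j \|P_2 x_j \xi\|^2 = \varphi(\Phi(P_2)) = 0$. With $\eta_j = P_1 x_j \xi$, we thus have
\begin{equation}\label{eq-step1}
x_j \xi \approx \rE(x_j)\xi + \eta_j.
\end{equation}
It remains to prove that $\eta_j \to 0$.

{\bf Step 2: $y \eta_j \to 0$ for every $y \in M_2^\circ$.} Let $Q = 1 - P_1 - e_{M_2}$. This is the projection onto the span of the reduced words of length at least two that begin in $M_2^\circ$. We have $Q \leq P_2$, and $Q$ commutes with $JM_2J$ by \eqref{eq-compression}. For $c \in M_2$, Step 1 gives
$$Q V_j \, Jc\xi = J \sigma_{t_j}(c) J \, Q x_j \xi \to 0.$$
As $JM_2\xi$ is dense in $\rL^2(M_2)$, it follows that $Q V_j y \xi \to 0$. On the other hand, $Q \, y \rE(x_j) \xi = 0$ and $Q y \eta_j = y \eta_j$. So \eqref{eq-step1} yields
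$$y \eta_j \approx Q y x_j \xi \approx Q V_j y \xi \approx 0.$$

{\bf Step 3: $\eta_j \to 0$.} Define a positive functional on $M_2$ by $\psi(c) = \lim_j \langle c \eta_j, \eta_j \rangle$. For $c \geq 0$, \eqref{eq-compression} gives
$$\psi(c) = \lim_j \|P_1 \rE(c)^{1/2} x_j \xi\|^2 \leq \lim_j \|V_j \rE(c)^{1/2} \xi\|^2 \leq \varphi(c),$$
so $\psi$ is normal. By Step 2, its support $s$ satisfies $M_2^\circ s = 0$. Lemma \ref{lem-support} gives $s = 0$, that is, $\lim_j \|\eta_j\|^2 = \psi(1) = 0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}

For a constant family, Theorem \ref{thm-key} says:
\begin{equation}\label{eq-exact}
\text{if } x \in M, \; t \in \R \text{ and } ax = x\sigma_t(a) \text{ for all } a \in M, \text{ then } x \in B.
\end{equation}

$(\rm i)$ Take $t = 0$ in \eqref{eq-exact} to get $\cZ(M) = M' \cap B$. The second equality holds because $M_1$ and $M_2$ generate $M$.

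$(\rm ii)$ If $\sigma_t = \Ad(u)$ with $u \in \cU(M)$, then \eqref{eq-exact} applies to $x = u^*$. So $u \in \cU(B)$.

$(\rm iii)$ Let $\Tr$ be a faithful normal semifinite trace on $M$ and write $\varphi = \Tr(h \, \cdot \,)$. Then $\sigma_t = \Ad(h^{\ri t})$, so $h^{\ri t} \in B$ for all $t$ by \eqref{eq-exact}. These unitaries implement the modular group of $\varphi|_B$. Hence $\Tr_B = \varphi|_B(h^{-1} \, \cdot \,)$ is a faithful normal semifinite trace on $B$, and $\Tr_B \circ \rE = \varphi(h^{-1} \, \cdot \,) = \Tr$. Its restrictions $\Tr_B \circ \rE_i$ are traces. Conversely, if both $\Tr_B \circ \rE_i$ are traces, the modular group of $\Tr_B \circ \rE$ fixes $M_1$ and $M_2$ pointwise. It is then trivial, and $M$ is semifinite.

$(\rm iv)$ Let $z \in \cZ(M)$ be a projection and $\Theta : z\langle M, M_1 \rangle z \to Mz$ a conditional expectation. The map $\Phi(T) = \Theta(zTz)$ on $\langle M, M_1 \rangle$ is $M$-bimodular and completely positive. Lemma \ref{lem-vanishing} applies to $\rE_{M_1} \circ \Phi$, and $\rE_{M_1}$ is faithful, so $\Phi(P_2) = 0$ and $\Phi(1 - P_2) = z$. For $y \in M_2^\circ$, \eqref{eq-words} gives
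$$y (1 - P_2) y^* \leq \|y\|^2 P_2.$$
Applying $\Phi$, we get $y z y^* = 0$. Hence $z = 0$ by Lemma \ref{lem-support}. Finally, an amenable $Mz$ is injective, so it would admit such a $\Theta$.

$(\rm v)$ The inclusion $\core(B) \subset \core(M_2)$ is entirely nontrivial. Indeed, let $z \in \cZ(\core(B))$ be a projection with $\core(M_2) z = \core(B) z$. For $y \in M_2^\circ$, the element $yz$ equals its expectation onto $\core(B)$, which is $\rE(y)z = 0$. So $z = 0$ by Lemma \ref{lem-support}. We may therefore apply $(\rm i)$ to the AFP \eqref{eq-core}. \qed

\subsection*{Proofs of Theorem \ref{thmB} and Corollary \ref{corC}}

\begin{proof}[Proof of Theorem \ref{thmB}]
$(\rm i)$ Let $(x_j)^\omega \in M' \cap M^\omega$, scaled so that the $x_j$ are contractions. Theorem \ref{thm-key} with $t_j = 0$ and the faithfulness of $\varphi^\omega$ give $(x_j)^\omega = (\rE(x_j))^\omega \in B^\omega$.

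$(\rm ii)$ Put $\alpha_n = \Ad(u_n) \circ \sigma_{t_n}$. The states $\varphi_n = \varphi \circ \alpha_n^{-1} = \varphi(u_n^* \, \cdot \, u_n)$ converge to $\varphi$ in norm, and $\alpha_n(a) \to a$ strongly for every $a \in M$. Therefore
$$\|a u_n - u_n \sigma_{t_n}(a)\|_\varphi = \|(a - \alpha_n(a)) u_n\|_\varphi = \|a - \alpha_n(a)\|_{\varphi_n} \to 0.$$
Theorem \ref{thm-key}, applied to every nonprincipal ultrafilter on $\N$, shows that $\|u_n - \rE(u_n)\|_\varphi \to 0$. In particular $\varphi(u_n^* \rE(u_n)) \to 1$. By the Russo--Dye theorem, $\rE(u_n)$ lies in the closed convex hull of $\cU(B)$. So there are $v_n \in \cU(B)$ with $\operatorname{Re} \varphi(u_n^* v_n) \to 1$. The unitaries $w_n = v_n u_n^*$ satisfy $\varphi_n(w_n) = \varphi(u_n^* v_n)$. Hence $\operatorname{Re} \varphi(w_n) \to 1$, and $w_n \to 1$ $\ast$-strongly. We conclude that $\Ad(v_n) \circ \sigma_{t_n} = \Ad(w_n) \circ \alpha_n \to \id_M$.

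$(\rm iii)$ As in the proof of Theorem \ref{thmA} $(\rm v)$, the AFP \eqref{eq-core} satisfies \eqref{H} as soon as $\core(M_1)$ is diffuse over $\core(B)$. Apply $(\rm i)$ to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
$(\rm i)$ By Theorem \ref{thmB}, $M_\omega$ lies in the centralizer of $\varphi^\omega$ in $B' \cap B^\omega$, which is $B_\omega = \C 1$.

$(\rm ii)$ The algebra $B$ is a countable direct sum of algebras $Z \ovt \mathbf B(H)$ with $Z$ abelian and $H$ separable. Then $B^\omega$ is the direct sum of the algebras $Z^\omega \ovt \mathbf B(H)$, so $B' \cap B^\omega = \cZ(B)^\omega$. Thus $M_\omega \subset M' \cap \cZ(B)^\omega$. The opposite inclusion holds because $\cZ(B)$ centralizes $\varphi$. By Lemma \ref{lem-typeI}, the AFP \eqref{eq-core} also satisfies \eqref{H}. Its amalgam is of type ${\rm I}$, so the same argument applies to it.

$(\rm iii)$ Here $M$ is the AFP of the algebras $M_i = B \rtimes \Gamma_i$. The inclusion $B \subset M_2$ is entirely nontrivial since $M_2^\circ$ contains a unitary, and $M_1$ is diffuse over $B$ by Lemma \ref{lem-crossed}. So \eqref{H} holds. For the last statement, apply Lemma \ref{lem-crossed} to $\core(M_1) = \core(B) \rtimes \Gamma_1$.
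\end{proof}

\appendix

\section{A direct proof of the intertwining criterion}

We prove Proposition \ref{prop-criterion}. As in \cite{HI15, BH16}, the intertwiner is obtained by comparing a suitable projection with $e_B$. We need neither operator valued weights nor approximate units. Write $\cN = \langle N, B \rangle$.

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
{\bf Step 1: reduction to a normal expectation.} Split $\Psi = \Psi_n + \Psi_s$ into its normal and singular parts \cite[Chapter III]{Ta79}. They are obtained by cutting with a central projection of $\cN^{**}$, so both are $N$-bimodular and completely positive. On the corner $e_B \cN e_B = B e_B$, the map $\Psi_s$ is singular. It is also normal there, since $\Psi_s(b e_B) = b \Psi_s(e_B)$. Hence $\Psi_s(e_B) = 0$ and $\Psi_n \neq 0$.

We may thus suppose that $\Psi$ is normal and nonzero. After multiplying $\Psi$ by a positive element of $\cZ(N)$, we may also suppose that $\Psi(1)$ is a nonzero central projection. The support $q \leq z$ of $\Psi$ commutes with $N$, and $\rF(T) = \Psi(T) q$ is a faithful normal conditional expectation of $q \cN q$ onto $Nq$. In particular, $q$ is $\sigma$-finite.

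{\bf Step 2: comparison with $e_B$.} Call a nonzero projection $r \leq q$ of $\cN$ {\em admissible} if there is a projection $e \in Nz$ such that $r \leq e$, $r$ commutes with $eNe$, and $eNe \, r \subset r \cN r$ is with expectation. The projection $q$ is admissible. By Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}, a nonzero product of an admissible projection with a central projection of $\cN$ is admissible. We claim that some admissible $r$ satisfies $r \precsim e_B$.

If $q \cN q$ has a nonzero type ${\rm III}$ summand, its unit $r$ will do, since $r$ is $\sigma$-finite and $e_B$ has central support $1$. Otherwise $q \cN q$ is semifinite, and then so is $Nq$ \cite{To59}. Choose a projection $e \in Nz$ such that $eNe \, q$ is nonzero and has a faithful normal tracial state $\tau$. The density of $\tau \circ \rF$, with respect to a faithful normal semifinite trace on $eq \cN eq$, commutes with $eNe$. One of its nonzero spectral projections $r_0$ has finite trace. Every von Neumann subalgebra of a corner of $r_0 \cN r_0$ is then with expectation, so $r_0$ is admissible.

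Pick a nonzero projection $g \leq r_0$ with $g \precsim e_B$, and let $\ctr$ be the center-valued trace of $r_0 \cN r_0$. After cutting $r_0$ and $g$ by a central projection, we have $\ctr(g) \geq 2^{-n} r_0$ for some $n$. Suppose that $r \leq r_0$ is admissible, with associated projection $e$, and that $r \cN r$ is not abelian. Then $eNe \, r$ or its relative commutant in $r \cN r$ contains a projection $r'$ that is not central in $r \cN r$. Both $r'$ and $r - r'$ are admissible, and their central supports overlap. Cutting one of them by a central projection gives an admissible $r''$ with $\ctr(r'') \leq \frac12 \ctr(r)$. Starting from $r_0$, after at most $n$ steps we reach an admissible $r$ that is abelian or satisfies $\ctr(r) \leq \ctr(g)$. In both cases $r \precsim g \precsim e_B$, as claimed.

{\bf Step 3: the intertwiner.} Let $r$ be as in the claim, with associated projection $e$. Choose a partial isometry $V \in \cN$ with $VV^* = r$ and $V^*V = f e_B$, where $f \in B$ is a projection. The formula $\theta(a) e_B = V^* a V$ defines a unital normal $\ast$-homomorphism $\theta : eNe \to fBf$ with $aV = V\theta(a)$. Its range is with expectation because $r$ is admissible.

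The element $x = \Psi(V) \in eNf$ satisfies $ax = x\theta(a)$ for $a \in eNe$. Suppose that $x = 0$. Then $\Psi(V e_B N) = xN = 0$. Since $\Psi$ is normal and $V^*$ lies in the $\sigma$-weak closure of $e_B N$, we get $\Psi(r) = 0$. This contradicts $0 \neq r \leq q$. So $x \neq 0$, and the polar part $v$ of $x$ witnesses $Nz \preceq_N B$.
\end{proof}

\end{document}
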